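\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\sH}{{\mathfrak H}}
\newcommand{\sK}{{\mathfrak K}}
\newcommand{\sL}{{\mathfrak L}}
\newcommand{\sM}{{\mathfrak M}}
\newcommand{\sN}{{\mathfrak N}}
\newcommand{\sX}{{\mathfrak X}}
\newcommand{\sY}{{\mathfrak Y}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cdom}{\overline{dom}}
\DeclareMathOperator{\cran}{\overline{ran}}
\DeclareMathOperator{\cmul}{\overline{mul}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Ando's criterion via a seminorm]
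{A seminorm proof of Ando's uniqueness criterion for linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassi, Sebesty\'en, and de Snoo parametrized the Lebesgue type
decompositions of a linear relation $T$ between Hilbert spaces. They
showed that there is only one such decomposition exactly when
$\dom T^*$ is closed or, equivalently, when the regular part of $T$ is
bounded. A short proof of both results is given. It uses the distance
from $\{0,k\}$ to $T$ as a seminorm on the target space. The Lebesgue
type decompositions correspond to the subspaces which, for this
seminorm, are closed and have a dense orthogonal complement. The
uniqueness criterion then comes down to three textbook facts: lines are
closed, discontinuous functionals have dense kernels, and weakly
bounded sets are bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

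The purpose of this note is to show that the Lebesgue type
decompositions of a linear operator or relation can be read off from a
single seminorm, and that this makes the criterion for their uniqueness
easy to prove.

A finite measure splits in exactly one way into an absolutely
continuous and a singular part relative to a second measure. For a
linear relation $T$ between Hilbert spaces $\sH$ and $\sK$, that is, a
linear subspace of $\sH\times\sK$, the corresponding notions are as
follows. One calls $T$ \emph{regular} if its closure $T^{**}$ is the
graph of an operator, and \emph{singular} if $T^{**}$ is a product of
closed subspaces of $\sH$ and $\sK$. A \emph{Lebesgue type
decomposition} of $T$ is a representation
\begin{equation}\label{ord}
 T=T_1+T_2,\qquad \dom T_1=\dom T_2=\dom T,\qquad \ran T_1\perp\ran T_2,
\end{equation}
with $T_1$ regular and $T_2$ singular. The basic example is the
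\emph{Lebesgue decomposition}
\begin{equation}\label{leb}
 T=T_{\rm reg}+T_{\rm sing},\qquad T_{\rm reg}=(I-P)T,\quad T_{\rm sing}=PT,
\end{equation}
in which $P$ projects $\sK$ orthogonally onto the multivalued part of
$T^{**}$. In contrast to the case of measures, there may be others.

The decomposition \eqref{leb} is due to Jorgensen \cite{J} for
operators and to Hassi, Sebesty\'en, de Snoo, and Szafraniec
\cite{HSSS} for relations. Hassi, Sebesty\'en, and de Snoo described
all Lebesgue type decompositions \cite[Theorem~5.4]{HSS} and deduced
the criterion \cite[Theorem~6.1]{HSS}:
\begin{equation}\label{crit}
 \text{uniqueness}\quad\Leftrightarrow\quad
 \dom T^*\text{ is closed}\quad\Leftrightarrow\quad
 T_{\rm reg}\text{ is bounded}.
\end{equation}
Its prototype is Ando's theorem \cite{An} on pairs of nonnegative
bounded operators; see \cite{AU} for a recent account of that theory.
There are later versions for anti-dual pairs \cite{Ta}, pairs of
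bounded operators \cite{HS21}, pseudo-orthogonal decompositions
\cite{HS23}, and semibounded forms \cite{HS24}.

The proof of \eqref{crit} in \cite{HSS} has three parts. First, the
adjoints of the summands are computed, and regularity and singularity
are expressed through them (Lemma~2.5, Propositions~2.7 and~2.8, and
Lemma~3.4 there). This gives a parametrization, which is then refined
to a bijective one (Theorem~5.2, Lemma~5.3, Theorem~5.4). Second, a
lemma on dense intersections supplies nontrivial parameters (the
finite-dimensional case of Lemmas~2.2 and~5.5). Third, the boundedness
of $T_{\rm reg}$ is reached through the identity
$(T_{\rm reg})^{**}=(T^{**})_{\rm reg}$ (Theorem~4.4), the closed graph
theorem, and the theorem that $\dom T^*$ is closed if and only if
$\dom T^{**}$ is.

None of these results is used here. Instead $\sK$ is given the seminorm
\[
 p(k)=\inf\{\,\|f\|+\|k-g\|:\ \{f,g\}\in T\,\}.
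\]
An interchange of two infima shows that, for $\sM=\cran T_2$ in
\eqref{ord},
\[
 T_1\text{ is regular}\ \Leftrightarrow\ \sM\text{ is $p$-closed},
 \qquad
 T_2\text{ is singular}\ \Leftrightarrow\ \sM^\perp\text{ is $p$-dense}.
\]
This is already a bijective parametrization, and the null space of $p$
gives \eqref{leb}. Since $\dom T^*$ represents the $p$-continuous
functionals, the first equivalence in \eqref{crit} becomes a statement
about lines and hyperplanes. The second is one application of the
uniform boundedness principle. The relation $T$ is arbitrary
throughout, and the spaces need not be separable.

Several ingredients are borrowed. The two elementary lemmas of
Section~\ref{sec2} are variants of statements in \cite{HSS}, and the
one-dimensional enlargement of $\mul T^{**}$ which witnesses
non-uniqueness is taken from \cite[Section~5]{HSS}. Uniform boundedness
is used as in the usual proof of the Hellinger--Toeplitz theorem.
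Infima like $p$ are familiar from parallel sums, from Peetre's
$K$-functional, and from the negative norms of rigged Hilbert spaces.
The companion quantity on $\sH$, the distance from $\{h,0\}$ to $T$,
occurs in a metric formula for the regular part; see \cite{HSSS} and
\cite[Lemma~8.10]{HSS}. What appears to be new is the description of
the decompositions by the topology of $p$, and the resulting proof of
\eqref{crit}.

The note is arranged as follows. Section~\ref{sec2} fixes the notation
and collects the elementary facts, and Section~\ref{sec3} treats the
seminorm. The parametrization is proved in Section~\ref{sec4} and the
criterion \eqref{crit} in Section~\ref{sec5}. Section~\ref{sec6}
obtains the weak versions of both results by the same arguments.

\section{Preliminaries}\label{sec2}

Inner products are linear in the first entry, and $P_\sM$ denotes the
orthogonal projection onto a closed subspace $\sM$. Topological terms
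refer to the Hilbert space norm unless they carry the prefix $p$.

\subsection{Seminorms}
Let $p$ be a seminorm on a linear space $\sK$, with null space $\sN$.
The closure for $p$ is written $\clos_p$. Two standard facts will be
needed.
\begin{enumerate}[(A)]
\item Every $p$-closed subspace contains $\sN$, and $\sN+\spn\{e\}$ is
$p$-closed for every $e\in\sK$.
\item A linear functional $\varphi$ on $\sK$ which is not
$p$-continuous has a $p$-dense kernel.
\end{enumerate}
Fact (A) holds because $\sN=\clos_p\{0\}$ and finite-dimensional
subspaces of the normed space $\sK/\sN$ are closed. For (B), choose
$k_n$ with $\varphi(k_n)=1$ and $p(k_n)\to0$. Then each $k\in\sK$ is a
$p$-limit of the elements $k-\varphi(k)k_n\in\ker\varphi$.

\subsection{Linear relations}
For relations $T,T_1,T_2$ from $\sH$ to $\sK$ and a bounded operator
$Q$ on $\sK$ one writes $\mul T=\{g:\{0,g\}\in T\}$ and
\begin{align*}
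 QT&=\{\,\{f,Qg\}:\ \{f,g\}\in T\,\},\\
 T_1+T_2&=\{\,\{f,g_1+g_2\}:\ \{f,g_1\}\in T_1,\ \{f,g_2\}\in T_2\,\},\\
 T^*&=\{\,\{e,h\}\in\sK\times\sH:\ (g,e)=(f,h)\text{ for all }\{f,g\}\in T\,\}.
\end{align*}
Thus $T$ is an operator when $\mul T=\{0\}$, and it is regular when
$\mul T^{**}=\{0\}$. The closure $T^{**}$ is the orthogonal complement
of $T^\perp=\{\{-h,e\}:\{e,h\}\in T^*\}$, so that
\begin{equation}\label{muldom}
 \mul T^{**}=(\dom T^*)^\perp .
\end{equation}
By the Riesz representation theorem,
\begin{equation}\label{riesz}
 e\in\dom T^*\quad\Leftrightarrow\quad
 |(g,e)|\le c\|f\|\ \text{ for some $c\ge0$ and all }\{f,g\}\in T.
\end{equation}

The following two lemmas correspond to Proposition~2.8 and Lemma~3.2
of \cite{HSS}.

\begin{lemma}\label{sing}
A relation $S$ is singular if and only if $\mul S^{**}=\cran S$. In
that case $S^{**}=\cdom S\times\cran S$.
\end{lemma}

\begin{proof}
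One always has $S^{**}\subset\cdom S\times\cran S$, and hence
$\mul S^{**}\subset\cran S$. If $S^{**}=\sX\times\sY$, then also
$\cran S\subset\sY=\mul S^{**}$. Conversely, if $S^{**}$ contains
$\{0\}\times\cran S$, then it contains $\{f,0\}=\{f,g\}-\{0,g\}$ for
all $\{f,g\}\in S$, and therefore all of $\cdom S\times\cran S$.
\end{proof}

\begin{lemma}\label{proj}
If \eqref{ord} holds and $\sM=\cran T_2$, then
\begin{equation}\label{TM}
 T_1=(I-P_\sM)T,\qquad T_2=P_\sM T.
\end{equation}
Conversely, if $\sM\subset\sK$ is a closed subspace and $(I-P_\sM)T$ is
an operator, then the relations \eqref{TM} satisfy \eqref{ord}.
\end{lemma}

\begin{proof}
Under \eqref{ord} the elements of $T$ are the pairs $\{f,g_1+g_2\}$
with $\{f,g_j\}\in T_j$. Every element of $T_1$ or $T_2$ occurs here,
since the domains agree. As $P_\sM(g_1+g_2)=g_2$, this gives
\eqref{TM}. In the converse only $T_1+T_2\subset T$ needs proof. If
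$\{f,g\},\{f,g'\}\in T$, then $(I-P_\sM)g=(I-P_\sM)g'$ by assumption,
whence $\{f,(I-P_\sM)g+P_\sM g'\}=\{f,g'\}\in T$.
\end{proof}

\section{The seminorm of a linear relation}\label{sec3}

From now on $T$ is a fixed linear relation from $\sH$ to $\sK$, and
\[
 \sN=\mul T^{**}.
\]

\begin{definition}
The \emph{seminorm of $T$} is the function
\[
 p(k)=\inf\{\,\|f\|+\|k-g\|:\ \{f,g\}\in T\,\},\qquad k\in\sK.
\]
\end{definition}

This is the distance from $\{0,k\}$ to the subspace $T$ in the sum norm
of $\sH\times\sK$. Hence $p$ is a seminorm with null space $\sN$, and
$p(k)\le\|k\|$. In particular, $p$-closed subspaces are closed. The
next lemma is the only further link between $T$ and $p$ that is needed.

\begin{lemma}\label{key}
The seminorm of $T$ has these properties:
\begin{enumerate}[{\rm (i)}]
\item for every closed subspace $\sM\subset\sK$,
\[
 \mul(P_\sM T)^{**}=\sM\cap\clos_p(\sM^\perp);
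\]
\item for $e\in\sK$, the functional $(\cdot,e)$ is $p$-continuous if
and only if $e\in\dom T^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides lie in $\sM$. For $k\in\sM$ and $g\in\sK$ the distance
from $k-g$ to $\sM^\perp$ equals $\|k-P_\sM g\|$. Interchanging the two
infima therefore gives
\[
 \inf_{m\in\sM^\perp}p(k-m)=\inf_{\{f,g\}\in T}\bigl(\|f\|+\|k-P_\sM g\|\bigr).
\]
The left side vanishes exactly when $k\in\clos_p(\sM^\perp)$, and the
right side exactly when $\{0,k\}\in(P_\sM T)^{**}$.

(ii) Let $\{e,h\}\in T^*$. For every $\{f,g\}\in T$ one has
$(k,e)=(f,h)+(k-g,e)$, so that $|(k,e)|\le\max(\|h\|,\|e\|)\,p(k)$. The
converse follows from \eqref{riesz}, because $p(g)\le\|f\|$ for
$\{f,g\}\in T$.
\end{proof}

\section{Parametrization of Lebesgue type decompositions}\label{sec4}

Part (i) of Lemma~\ref{key}, applied once to $\sM^\perp$ and once to
$\sM$, describes all Lebesgue type decompositions.

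\begin{theorem}\label{param}
Formula \eqref{TM} defines a bijection from the subspaces
$\sM\subset\sK$ such that
\begin{equation}\label{adm}
 \sM\text{ is $p$-closed}\qquad\text{and}\qquad\sM^\perp\text{ is $p$-dense in }\sK
\end{equation}
onto the Lebesgue type decompositions of $T$. Its inverse is given by
$\sM=\cran T_2$, and $T_2^{**}=\cdom T\times\sM$.
\end{theorem}

\begin{proof}
Let $\sM$ be any closed subspace and define $T_1,T_2$ by \eqref{TM}.
Lemma~\ref{key}\,(i) gives
\[
 \mul T_1^{**}=\sM^\perp\cap\clos_p\sM,\qquad
 \mul T_2^{**}=\sM\cap\clos_p(\sM^\perp).
\]
Since a subspace is contained in its $p$-closure, this says that
\[
 \clos_p\sM=\sM\oplus\mul T_1^{**},\qquad
 \clos_p(\sM^\perp)=\sM^\perp\oplus\mul T_2^{**}.
\]
Thus $\sM$ is $p$-closed if and only if $T_1$ is regular, and
$\sM^\perp$ is $p$-dense if and only if $\mul T_2^{**}=\sM$. In view of
$\mul T_2^{**}\subset\cran T_2\subset\sM$ and Lemma~\ref{sing}, the
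last equality means that $T_2$ is singular and $\cran T_2=\sM$; and
then $T_2^{**}=\cdom T\times\sM$. The assertion now follows from
Lemma~\ref{proj}.
\end{proof}

\begin{corollary}\label{exist}
The smallest subspace satisfying \eqref{adm} is $\sN$. Consequently
\eqref{leb} is a Lebesgue type decomposition, and every other one
satisfies $\|T_1f\|\le\|T_{\rm reg}f\|$ for $f\in\dom T$.
\end{corollary}

\begin{proof}
By (A), $\sN$ is the smallest $p$-closed subspace. In particular
$\clos_p(\sN^\perp)$ contains $\sN$ as well as $\sN^\perp$, so it is
$\sK$. The inequality follows from $\sN\subset\sM$.
\end{proof}

Dualizing \eqref{adm} gives the parametrization in the form of
\cite[Theorem~5.4]{HSS}. This translation is not needed for the proof
of Theorem~\ref{uni}.

\begin{corollary}\label{dual}
Through $\cran T_2=\mul T^{**}\oplus\sL$, the Lebesgue type
decompositions of $T$ correspond bijectively to the closed subspaces
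$\sL\subset\cdom T^*$ with
\[
 \sL\cap\dom T^*=\{0\},\qquad
 \clos(\sL^\perp\cap\dom T^*)=\sL^\perp\cap\cdom T^*.
\]
Moreover, $T_2^{**}=\cdom T\times(\mul T^{**}\oplus\sL)$.
\end{corollary}

\begin{proof}
Every $p$-continuous linear functional is continuous, and so by
Lemma~\ref{key}\,(ii) these functionals are the $(\cdot,e)$ with
$e\in\dom T^*$. The Hahn--Banach theorem therefore gives
$\clos_p\sX=(\sX^\perp\cap\dom T^*)^\perp$ for each subspace $\sX$. For
a closed subspace $\sM$ it follows that
\begin{align}
 \sM\text{ is $p$-closed}\quad&\Leftrightarrow\quad
   \clos(\sM^\perp\cap\dom T^*)=\sM^\perp,\label{d1}\\
 \sM^\perp\text{ is $p$-dense}\quad&\Leftrightarrow\quad
   \sM\cap\dom T^*=\{0\}.\label{d2}
\end{align}
By (A) and \eqref{muldom} it suffices to consider $\sM=\sN\oplus\sL$
with closed $\sL\subset\cdom T^*$. Then
$\sM^\perp=\sL^\perp\cap\cdom T^*$ and
$\sM\cap\dom T^*=\sL\cap\dom T^*$. Insert this in \eqref{d1} and
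\eqref{d2} and apply Theorem~\ref{param}.
\end{proof}

\section{Uniqueness of Lebesgue type decompositions}\label{sec5}

It remains to decide when $\sN$ is the only solution of \eqref{adm}.
The answer is \cite[Theorem~6.1]{HSS}.

\begin{theorem}\label{uni}
For every linear relation $T$ between Hilbert spaces $\sH$ and $\sK$
these three conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $T$ has no Lebesgue type decomposition other than \eqref{leb};
\item $\dom T^*$ is a closed subspace of $\sK$;
\item the operator $T_{\rm reg}$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{muldom}, condition (ii) means that $\sN^\perp\subset\dom T^*$.

(i) $\Rightarrow$ (ii) Suppose that $e\in\sN^\perp\setminus\dom T^*$
and put $\sM=\sN\oplus\spn\{e\}$. By (A), $\sM$ is $p$-closed and
$\clos_p(\sM^\perp)$ contains $\sM^\perp\oplus\sN=\{e\}^\perp$. This
hyperplane is $p$-dense, by Lemma~\ref{key}\,(ii) and (B). Thus
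$\sM\neq\sN$ satisfies \eqref{adm}, and Theorem~\ref{param} gives a
second decomposition.

(ii) $\Rightarrow$ (i) Let $\sM$ satisfy \eqref{adm}, so that
$\sN\subset\sM$, and let $e\in\sM\ominus\sN$. Then $e\in\dom T^*$, so
$(\cdot,e)$ is $p$-continuous. It vanishes on the $p$-dense subspace
$\sM^\perp$. Hence $e=0$ and $\sM=\sN$.

(ii) $\Leftrightarrow$ (iii) For $e\in\sN^\perp$ and $\{f,g\}\in T$ one
has $(g,e)=(T_{\rm reg}f,e)$. By \eqref{riesz}, the inclusion
$\sN^\perp\subset\dom T^*$ therefore says that the subset
\[
 \{\,T_{\rm reg}f:\ f\in\dom T,\ \|f\|\le1\,\}
\]
of the Hilbert space $\sN^\perp$ is weakly bounded. By the uniform
boundedness principle this holds if and only if the set is bounded.
\end{proof}

The uniform boundedness principle is the only category argument in the
proof. Some input of this kind is to be expected: for an everywhere
defined symmetric operator, (ii) $\Rightarrow$ (iii) is the
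Hellinger--Toeplitz theorem.

The supplement \cite[Theorem~6.3]{HSS} to the criterion also follows
quickly.

\begin{corollary}
A Lebesgue type decomposition in which $T_1\subset T^{**}$, or in which
$T_1$ is bounded, equals \eqref{leb}.
\end{corollary}

\begin{proof}
Let $\sM=\cran T_2\supset\sN$. If $T_1\subset T^{**}$, then
$\{0,P_\sM g\}=\{f,g\}-\{f,T_1f\}$ lies in $T^{**}$ for all
$\{f,g\}\in T$, and so $\sM=\sN$. If $T_1$ is bounded, then
$\sM^\perp\subset\dom T^*$ by \eqref{riesz}, while
$\sM\cap\dom T^*=\{0\}$ by \eqref{d2}. Hence $\dom T^*=\sM^\perp$, and
\eqref{muldom} gives $\sM=\sN$.
\end{proof}

\begin{remark}
The pseudo-orthogonal decompositions of \cite{HS23} form a larger
class. They have the form $T_1=(I-K)T$, $T_2=KT$, where $K$ is a
nonnegative contraction, $T_1$ is regular, and $T_2$ is singular. The
criterion holds for this class too, as shown in \cite{HS23}. To recover
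this, only (ii) $\Rightarrow$ (i) has to be checked again. From
$(I-K)\sN\subset\mul T_1^{**}=\{0\}$ one gets $KP=P=PK$, where
$P=P_\sN$. If $e\in\sN^\perp$, then $Ke\in\sN^\perp=\dom T^*$, so
$e\in\dom T_2^*$ by \eqref{riesz}. By \eqref{muldom} and
Lemma~\ref{sing}, $e$ is then orthogonal to $\ran T_2$. Thus
$\ran T_2\subset\sN$, and $Kg=PKg=Pg$ for all $g\in\ran T$.
\end{remark}

\section{Weak Lebesgue type decompositions}\label{sec6}

In a \emph{weak Lebesgue type decomposition} \eqref{ord} the relation
$T_2$ is singular and $T_1$ is merely an operator. Put
\[
 \sN_0=\cmul T\subset\sN,\qquad T_{\rm op}=(I-P_{\sN_0})T.
\]
The following statement combines Theorems~7.7 and~7.8 of \cite{HSS}.

\begin{theorem}
Through \eqref{TM} and $\sM=\cran T_2=\sN_0\oplus\sL$, the weak
Lebesgue type decompositions of $T$ correspond bijectively to the
closed subspaces $\sL\subset\sN_0^\perp$ with $\sL\cap\dom T^*=\{0\}$,
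and $T_2^{**}=\cdom T\times\sM$. Furthermore, these conditions are
equivalent:
\begin{enumerate}[{\rm (i)}]
\item $T$ has exactly one weak Lebesgue type decomposition;
\item $\dom T^*=\sN_0^\perp$;
\item the operator $T_{\rm op}$ is bounded.
\end{enumerate}
When they hold, that decomposition is \eqref{leb}.
\end{theorem}

\begin{proof}
For a closed subspace $\sM$, the relation $(I-P_\sM)T$ is an operator
if and only if $\sN_0\subset\sM$. By the proof of Theorem~\ref{param}
and \eqref{d2}, the relation $P_\sM T$ is singular with
$\cran P_\sM T=\sM$ if and only if $\sM\cap\dom T^*=\{0\}$. Since
$\dom T^*\subset\sN_0^\perp$, this intersection equals
$\sL\cap\dom T^*$ for $\sM=\sN_0\oplus\sL$. Lemmas~\ref{sing}
and~\ref{proj} now give the first assertion.

(i) $\Leftrightarrow$ (ii) The parameter $\sL=\{0\}$ is always allowed,
and under (ii) it is the only one. If (ii) fails, any
$e\in\sN_0^\perp\setminus\dom T^*$ spans another.

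(ii) $\Leftrightarrow$ (iii) Repeat the last step in the proof of
Theorem~\ref{uni} with $\sN_0$ and $T_{\rm op}$ in place of $\sN$ and
$T_{\rm reg}$.

Finally, (ii) and \eqref{muldom} give $\sN_0=\sN$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AU}
Y.~Aibara and Y.~Ueda,
\emph{Lebesgue decomposition for positive operators revisited},
arXiv:2305.15085.

\bibitem{An}
T.~Ando,
\emph{Lebesgue-type decomposition of positive operators},
Acta Sci. Math. (Szeged) \textbf{38} (1976), 253--260.

\bibitem{HSS}
S.~Hassi, Z.~Sebesty\'en, and H.S.V.~de~Snoo,
\emph{Lebesgue type decompositions for linear relations and Ando's
uniqueness criterion}, arXiv:1801.01392. Statement numbers refer to the
version dated December 29, 2017.

\bibitem{HSSS}
S.~Hassi, Z.~Sebesty\'en, H.S.V.~de~Snoo, and F.H.~Szafraniec,
\emph{A canonical decomposition for linear operators and linear relations},
Acta Math. Hungar. \textbf{115} (2007), 281--307.

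\bibitem{HS21}
S.~Hassi and H.S.V.~de~Snoo,
\emph{Lebesgue type decompositions and Radon--Nikodym derivatives for
pairs of bounded linear operators}, arXiv:2103.15699.

\bibitem{HS23}
S.~Hassi and H.S.V.~de~Snoo,
\emph{Complementation and Lebesgue type decompositions of linear
operators and relations}, arXiv:2308.09408.

\bibitem{HS24}
S.~Hassi and H.S.V.~de~Snoo,
\emph{Representing maps for semibounded forms and their Lebesgue type
decompositions}, arXiv:2401.00584.

\bibitem{J}
P.E.T.~Jorgensen,
\emph{Unbounded operators: perturbations and commutativity problems},
J. Funct. Anal. \textbf{39} (1980), 281--307.

\bibitem{Ta}
Zs.~Tarcsay,
\emph{Operators on anti-dual pairs: Lebesgue decomposition of positive
operators}, arXiv:1903.00324.

\end{thebibliography}

\end{document}
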